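# Hopf algebra preduals of semigroup algebras via digit sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daws, Pham and White proved that $\ell^1(\mathbb Z_+\times\mathbb Z)$ and $\ell^1(\mathbb N,\cdot)$ each have a continuum of Hopf algebra preduals. We give a short proof by identifying each semigroup with a closed subset of a product of discrete spaces. The coordinates are prime exponents for $(\mathbb N,\cdot)$ and digits in base $-2$ for $\mathbb Z_+\times\mathbb Z$. We also prove their companion uniqueness theorem directly, without Gelfand theory or cancellativity.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\{0,1,\dots\}$. Let $S$ be a countable semigroup. Following [DPW2], a *Hopf algebra predual* of the convolution algebra $\ell^1(S)$ is a closed subspace $E\subseteq\ell^\infty(S)$ such that:

- **(P1)** the canonical map $\ell^1(S)\to E^*$ is an isomorphism;
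- **(P2)** $E$ is an $\ell^1(S)$-submodule of $\ell^\infty(S)$;
- **(P3)** $E$ is closed under pointwise multiplication.

Since $E$ is closed and the point masses have dense span in $\ell^1(S)$, condition (P2) says that $s\mapsto f(us)$ and $s\mapsto f(su)$ belong to $E$ for all $f\in E$ and $u\in S$. Conditions (P2) and (P3) express, respectively, separate weak\*-continuity of convolution and weak\*-continuity of the coproduct $\delta_s\mapsto\delta_{(s,s)}$.

The main result of [DPW2] is the following (Theorems 3.7 and 3.8 there; we use the numbering of the arXiv version).

**Theorem A.** *If $S=(\mathbb Z_+\times\mathbb Z,+)$ or $S=(\mathbb N,\cdot)$, then $\ell^1(S)$ has a continuum of Hopf algebra preduals.*

It contrasts with a uniqueness theorem. Call $S$ *finitely left divisible* if $\{u\in S:t\in uS\}$ is finite for every $t\in S$.

**Theorem B.** *If $S$ is finitely generated and finitely left divisible, then every Hopf algebra predual of $\ell^1(S)$ equals $c_0(S)$.*

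This is [DPW2, Theorem 2.8], where $S$ is also assumed to be cancellative. It applies to $\mathbb Z_+^k$ and to free semigroups on finitely many generators.

### Previous proofs

The proof of Theorem A in [DPW2] starts from a sequence whose signed sums are all distinct, such as $2^{2^n}$, and uses it to prescribe neighbourhoods of each point. It verifies the axioms for a base and the Hausdorff property. It obtains local compactness from homeomorphisms with sets of dyadic rationals, which requires a separate lemma of estimates. It then checks that translations are continuous and proper.

Daws, Haydon, Schlumprecht and White [DHSW, §5] later constructed such topologies on $\mathbb Z\times\mathbb Z_+^k$ from sparse sets of integers. They too prescribe neighbourhood bases and then verify the required properties. I know of no simpler proof in the literature.

The proof of Theorem B in [DPW2] uses [DPW1] to show that $E$ is a C\*-algebra whose spectrum can be identified with $S$. A diagonal subsequence argument then shows that the spectrum is discrete.

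### What is new

Our proof of Theorem A uses one global system of coordinates. The topology is inherited from a product of discrete spaces, so there are no base or separation axioms to check, and local compactness follows from Tychonoff's theorem. No sparseness condition or estimate is needed. For $(\mathbb N,\cdot)$ the coordinate map is a homomorphism. For $\mathbb Z_+\times\mathbb Z$, one identity for digit sums handles all translations.

The construction also gives more for $(\mathbb N,\cdot)$. The semigroup multiplication is jointly continuous, and the preduals remain distinct modulo automorphisms of the semigroup (Section 4).

Our proof of Theorem B writes the indicator function of each point as a finite product of elements of $E$. It needs nothing from [DPW1] and removes the cancellativity hypothesis.

Beyond elementary topology, we use only the Riesz representation, Hahn–Banach and closed range theorems.

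### Credit for ideas

The passage from topologies to preduals (Lemma 1, reproved below) comes from [DPW2]. So do the idea of making a sequence in $\{0\}\times\mathbb Z$ converge to $(1,0)$, and the use of binary strings with boundedly many ones as compact models. The ordinary binary digit sum is used in [DHSW, §3] to construct preduals of $\ell^1(\mathbb Z)$, which are not Hopf algebra preduals. Negative bases go back to Grünwald [G]. Proving uniqueness by showing that every predual contains the coordinate functionals is a familiar strategy; see, for example, [DW].

## 2. Proof of Theorem A

**Lemma 1.** *Let $S$ be a countable commutative semigroup. Let $\tau$ be a locally compact metrisable topology on $S$ in which every translation is a homeomorphism of $S$ onto a closed subset of $S$. Then $C_0(S,\tau)$ is a Hopf algebra predual of $\ell^1(S)$. Different such topologies give different preduals.*

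*Proof.* As $S$ is countable, the Riesz representation theorem gives $C_0(S,\tau)^*=M(S,\tau)=\ell^1(S)$, which is (P1). The restriction of a $C_0$-function to a closed subset is a $C_0$-function, and composition with a homeomorphism preserves this property. This gives (P2), and (P3) is clear. Finally, $\tau$ is the weakest topology making all members of $C_0(S,\tau)$ continuous, so it is determined by the predual. ∎

For each non-empty $A\subseteq\mathbb N$ we construct such a topology on each of the two semigroups, in such a way that $A$ can be recovered from it.

### 2.1. The model space

Choose a sequence of weights $(w_i)_{i\ge0}$ in $A$ that takes every value in $A$ infinitely often. For a sequence $x=(x_i)_{i\ge0}$ of non-negative integers put $|x|=\sum_i w_ix_i$. Give $\mathbb Z$ the discrete topology, and let $P=\mathbb Z\times\mathbb Z^{\mathbb Z_+}$ with the product topology. This is a metrisable topological group. Define

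$$X=\{(d,x)\in P:\ x_i\ge0\text{ for all }i,\ \ |x|\le d\}.$$

Since $w_i\ge1$, the points of $X$ are exactly the pairs $(a+|x|,x)$, where $a\in\mathbb Z_+$ and $x$ is a finitely supported sequence in $\mathbb Z_+$.

The set $X$ is *closed* in $P$. Indeed, it is defined by the inequalities $x_n\ge0$ and $\sum_{i\le n}w_ix_i\le d$ for $n\ge0$, each of which involves only finitely many coordinates.

It is also *locally compact*. The part of $X$ with a given first coordinate $d$ is open in $X$, and it is a closed subset of the compact set $\{d\}\times\{0,\dots,d\}^{\mathbb Z_+}$.

Let $e_i$ be the $i$th unit vector. For $m\in\mathbb N$,

$$(m,0)\text{ lies in the closure of }\{(w_i,e_i):i\ge0\}\iff m\in A. \tag{1}$$

This holds because $e_i\to0$ coordinatewise, while $w_i=m$ occurs infinitely often if $m\in A$ and never otherwise.

### 2.2. The semigroup $(\mathbb N,\cdot)$

Let $p_0,p_1,\dots$ be the odd primes. By unique factorisation,

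$$2^a\prod_i p_i^{x_i}\longmapsto(a+|x|,\,x)$$

is a semigroup isomorphism of $(\mathbb N,\cdot)$ onto $(X,+)$. Use it to transfer the topology of $X$ to $\mathbb N$.

Translation by an element of $X$ is a homeomorphism of $P$, so it maps the closed set $X$ homeomorphically onto a closed subset of $X$. Thus Lemma 1 applies. By (1), $A$ is the set of $m\in\mathbb N$ for which $2^m$ lies in the closure of the odd primes. Hence different sets $A$ give different preduals.

### 2.3. The semigroup $\mathbb Z_+\times\mathbb Z$

Every integer $s$ has a unique finite expansion

$$s=\sum_i x_i(s)(-2)^i,\qquad x_i(s)\in\{0,1\},$$

and two integers have the same digits in all places $i<n$ if and only if they are congruent modulo $2^n$.

To recall why, note that if two digit strings first differ in place $j$, then their values differ by an odd multiple of $2^j$. This gives uniqueness and the congruence statement. The $2^n$ strings of length $n$ therefore have distinct values, of which the largest and smallest differ by $2^n-1$. So these values fill an interval of integers, whose endpoints tend to $\pm\infty$ with $n$. This gives existence.

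Put $\sigma(s)=|x(s)|$, the weighted digit sum of $s$. The map

$$(a,s)\longmapsto(a+\sigma(s),\,x(s))$$

is a bijection from $\mathbb Z_+\times\mathbb Z$ onto the closed subset of $X$ where every $x_i$ is $0$ or $1$. It gives $\mathbb Z_+\times\mathbb Z$ a locally compact metrisable topology. By definition, $(a_k,s_k)\to(a,s)$ if and only if

- **(i)** for each $n$, we have $2^n\mid s_k-s$ for all large $k$; and
- **(ii)** $a_k+\sigma(s_k)=a+\sigma(s)$ for all large $k$.

Suppose (i) holds, and choose $n$ so that all non-zero digits of $s$ lie in places $i<n$. For large $k$, all non-zero digits of $s_k-s$ lie in places $i\ge n$. The two expansions then add without carrying, so

$$\sigma(s_k)=\sigma(s)+\sigma(s_k-s).$$

Given (i), condition (ii) is therefore equivalent to

- **(ii′)** $a-a_k=\sigma(s_k-s)$ for all large $k$.

Conditions (i) and (ii′) depend only on the differences $(a_k,s_k)-(a,s)$. Hence translation by any $(b,t)\in\mathbb Z_+\times\mathbb Z$ is a homeomorphism onto its range $\{(a,s):a\ge b\}$. This range is closed, because (ii′) forces $a\ge a_k$ for large $k$.

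Thus Lemma 1 applies. By (1), $A$ is the set of $m\in\mathbb N$ for which $(m,0)$ lies in the closure of $\{(0,(-2)^i):i\ge0\}$. Again, different sets $A$ give different preduals.

We have found $2^{\aleph_0}$ Hopf algebra preduals for each semigroup. There cannot be more: each predual is separable, since its dual is, and $\ell^\infty(S)$ has only $2^{\aleph_0}$ countable subsets. This proves Theorem A. ∎

## 3. Proof of Theorem B

We use the closed range theorem in the following form [R, Theorems 4.12 and 4.14]: if $T$ is a bounded operator on a Banach space and $T^*$ has norm-closed range, then $\operatorname{ran}T^*=(\ker T)^\perp$.

Let $E$ be a Hopf algebra predual and fix $t\in S$. We may assume that $S$ has more than one element. Call a set $Z\subseteq S$ *removable* if some $f\in E$ vanishes on $Z$ and has $f(t)=1$. By (P3), a finite union of removable sets is removable. By (P1), evaluations at distinct points are linearly independent on $E$, so $\{s\}$ is removable for each $s\ne t$.

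*Step 1: if $t\notin uS$, then $uS$ is removable.* By (P2), the formula $(Tf)(s)=f(us)$ defines a bounded operator $T$ on $E$. Its adjoint is $\mu\mapsto\delta_u*\mu$ on $\ell^1(S)$. The range of the adjoint is the closed subspace $\ell^1(uS)$, as one sees by choosing one preimage under $s\mapsto us$ for each point of $uS$. Hence

$$\delta_t\notin\ell^1(uS)=(\ker T)^\perp.$$

So some $f\in\ker T$ has $f(t)=1$, and this $f$ vanishes on $uS$.

*Step 2: $S\setminus\{t\}$ is removable.* Let $C$ be a finite generating set, let $D=\{u:t\in uS\}$, and put $F=C\cup DC$. The set $F$ is finite, and we claim that

$$S=F\ \cup\bigcup_{u\in F\setminus D}uS. \tag{2}$$

The right side contains $C$, so it suffices to show that it is stable under right multiplication by each $c\in C$. Every set $uS$ is stable. If $s\in F\cap D$, then $sc\in DC\subseteq F$. If $s\in F\setminus D$, then $sc\in sS$, which is one of the sets in the union. This proves (2).

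By (2), $S\setminus\{t\}$ is a finite union of singletons and sets $uS$, none of which contains $t$. It is therefore removable.

Step 2 says that the indicator function of $\{t\}$ lies in $E$. As $t$ was arbitrary, $c_0(S)\subseteq E$. No non-zero element of $E^*=\ell^1(S)$ annihilates $c_0(S)$, so $E=c_0(S)$ by the Hahn–Banach theorem. ∎

## 4. Further consequences

Let $\tau_A$ be the topology on $\mathbb N$ from Section 2.2, and let $E_A=C_0(\mathbb N,\tau_A)$.

**Proposition 2.** *Multiplication on $\mathbb N$ is jointly $\tau_A$-continuous. If an automorphism of $(\mathbb N,\cdot)$ carries $E_A$ onto $E_B$, then $A=B$.*

*Proof.* The first statement holds because $X$ is a subsemigroup of the topological group $P$.

Since $e_i\to0$, the accumulation points of the set of primes in $\tau_A$ are exactly the numbers $2^m$ with $m\in A$. Therefore

$$A=\{\Omega(n): n\text{ is a }\tau_A\text{-accumulation point of the primes}\},$$

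where $\Omega$ counts prime factors with multiplicity. An automorphism carrying $E_A$ onto $E_B$ is a homeomorphism between the two topologies. It also permutes the primes and preserves $\Omega$. Hence $A=B$. ∎

By contrast, multiplication is not jointly continuous in the topologies of [DPW2, Theorem 3.8]. There a sequence of odd primes converges to $2$, but their squares do not converge to $4$, since the basic neighbourhoods of $4$ contain only numbers with squarefree odd part.

**Remark 3.** Using base $2$ in Section 2.3 gives topologies on $\mathbb Z_+\times\mathbb Z_+$. Condition (i) now implies $s_k\ge s$ for large $k$, and convergence is again equivalent to (i) and (ii′). So translations are continuous, although their ranges need not be closed. Together with (1), this recovers [DPW2, Theorem 3.6]: $\mathbb Z_+^2$ has a continuum of locally compact Hausdorff topologies making addition separately continuous.
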